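\documentclass[english]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\theoremstyle{definition}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newenvironment{proofof}[1]{\medskip\noindent{\bf Proof of #1.}}{\hfill\qed\medskip}
\def\R{\mathbb{R}}
\def\L{\mathcal{L}}
\def\Leb{\operatorname{Leb}}

\begin{document}
\title[Complexity of typical spy billiards]{Complexity of typical rational billiards\break with spy mirrors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The complexity of a rational billiard with $k$ one-sided mirrors is polynomially bounded, but the degree can be as large as $k-\varepsilon$, already in the square. We prove that large degree is exceptional. In every rectilinear polygon, for every choice of horizontal and vertical lines carrying the mirrors and almost every choice of their endpoints, the degree is $O(\log k)$. The same holds in every rational table away from finitely many directions.
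\end{abstract}
\maketitle

\section{Introduction}

\subsection{Billiards with spy mirrors}
A {\em table} is a polygon $Q$ with $q$ vertices together with $k\ge1$ pairwise disjoint closed segments in its interior, the {\em spy mirrors}. One face of each mirror reflects light and the other lets it through. We call the $2k$ endpoints of the mirrors {\em tips}, and we disregard orbits that hit a tip or a vertex of $Q$. An orbit is coded by the sides of $Q$ and the faces of mirrors that it meets. The {\em complexity} $p(n)$ is the number of words of length $n$ obtained in this way.

Let $G$ be the group generated by the linear parts of the reflections in the sides and in the mirrors. The table is {\em rational} if $G$ is finite, and {\em rectilinear} if every side and every mirror is horizontal or vertical.

Without mirrors the coding has zero entropy \cite{K}. In rational convex polygons the complexity is cubic \cite{CHT}, as a consequence of Masur's quadratic estimates (see \cite{M} for the upper one). In particular the degree does not depend on the polygon. See \cite{G,Sch} for irrational polygons.

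Spy mirrors were introduced by Boshernitzan and Kornfeld \cite{BK}. They make the dynamics non-invertible, and the area arguments behind Masur's bound no longer apply. In a fixed direction a rational table gives an interval translation map. Such maps have polynomial complexity \cite{BK,Ba}, but the known bounds on the degree grow with the number of intervals.

Skripchenko and Troubetzkoy \cite{ST} began the study of the full complexity. They proved that every table has zero entropy, and gave polynomial estimates for two rational families. The first consists of finite unfoldings of a rational polygon with mirrors along the folds, where their bound is $O(n^4)$. The second is the square with $k$ vertical mirrors, where it is $O(n^{k+4})$. This raises two questions. Must the degree grow with $k$? If so, does it grow that fast for most tables?

\subsection{Complexity of typical tables}
Fix $Q$, the lines carrying the mirrors (repetitions are allowed), and the reflecting face of each mirror. The admissible positions of the tips on these lines form an open subset of $\R^{2k}$. Below, {\em almost every} refers to Lebesgue measure on this set. No condition is imposed on the side lengths of $Q$ or on the positions of the lines. The letter $C$ denotes an absolute constant. Our main result is the following.

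\begin{theorem}\label{typical}
For every rectilinear polygon, every choice of $k$ horizontal or vertical lines, and almost every choice of tips,
$$p(n)\le n^{C(q+\log k)}\qquad\text{for all large } n.$$
\end{theorem}

In a rational table, call a direction {\em grazing} if some element of $G$ makes it parallel to a mirror. There are finitely many grazing directions. Let $p^*(n)$ count the words of length $n$ realized by an orbit whose initial direction makes an angle larger than $n^{-2}$ with each of them.

\begin{theorem}\label{rational}
Consider rational tables.
\begin{enumerate}
\item For every table, $p(n)\le n^{C|G|(q+k)}$ for all large $n$.
\item For every polygon, every choice of lines, and almost every choice of tips, $p^*(n)\le n^{C|G|(q+\log k)}$ for all large $n$.
\end{enumerate}
\end{theorem}

\subsection{Exceptional tables}
The words ``almost every'' cannot be removed, and the linear dependence on $k$ in Theorem \ref{rational}(1) cannot be improved.

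\begin{theorem}\label{lower}
For every $k\ge2$ and $\varepsilon>0$ there are $k$ vertical spy mirrors in the unit square, with algebraic coordinates, such that $p(n)\ge n^{k-\varepsilon}$ for all large $n$.
\end{theorem}

Theorem \ref{typical} applies to the lines used in these examples. So arbitrarily small displacements of the tips along the mirrors lower the degree from about $k$ to $O(\log k)$. Theorem \ref{lower} is a short consequence of a renormalization due to Bruin \cite{Br}, which extends that of \cite{BT}.

\subsection{Method and limitations}
We count words directly, without passing through generalized diagonals. High complexity can only come from orbits that pass very close to many tips. If an orbit had been chosen in advance, each such passage would be an unlikely event. The difficulty is that the orbit depends on the tips and may be steered towards them.

We show that there is little room for steering. Suppose an orbit comes near only $j$ tips. Then the whole set of points it visits is determined by its initial condition and $O(j)$ integers of size at most $n$, whatever the exact positions of the tips (Lemma \ref{rigid}). This follows from the equality case of the rearrangement inequality \cite{HLP}. Consequently the number of tips near an orbit must halve each time the scale shrinks by a fixed power of $n$, until only $O(\log k)$ remain. The auxiliary graph we use is in the spirit of Rauzy graphs, and following near connections through nested scales is familiar from \cite{KMS}.

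The results fall short of a complete answer. They say nothing about irrational tables, since the proof needs each tip to be met in boundedly many directions. For rational tables that are not rectilinear, the almost sure bound omits the nearly grazing directions. Finally, $C$ is large, and we do not decide whether the typical degree is bounded independently of $k$.

\section{The proofs of the upper bounds}

\subsection{Threshold systems}
A {\em threshold system} depends on parameters $\tau\in[-1,1]$ and $\beta\in[0,1]^m$, where $m\ge2$. It has a finite set $V$ of {\em states}. A state $s$ is either {\em plain}, with one outgoing transition, or a {\em test}, with two outgoing transitions $s^-,s^+$ and a threshold $c_s$. A test is either {\em fixed} or {\em driven by} a coordinate $i$. In these two cases, respectively,
$$c_s=u_s(\tau),\qquad c_s=u_s(\tau)+\beta_i\,v_s(\tau).$$
Each transition $e$ has a target state and an increment $a_e(\tau)$. The functions $u_s,v_s,a_e$ are affine. We assume that there are at most $f$ fixed tests and that each coordinate drives at most $N$ tests, where $N\ge 1$.

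An {\em orbit} of length $\ell$ is a sequence of points $(s_t,y_t)\in V\times\R$, $0\le t\le\ell$, obeying the following rules. If $s_t$ is a test, then $y_t\ne c_{s_t}$, and the transition used is $s_t^-$ or $s_t^+$ according to the sign of $y_t-c_{s_t}$. If the transition used is $e$, then $s_{t+1}$ is its target and $y_{t+1}=y_t+a_e(\tau)$. The {\em itinerary} is the sequence of transitions used.

Fix an integer $R$. Let $P(n,\beta)$ be the number of itineraries of length $n$ realized with $|y_0|<R$ and $|\tau|<1$. Let $P^*(n,\beta)$ count those that can be realized with, in addition,
\begin{equation}\label{speed}
|v_s(\tau)|>n^{-3}\quad\text{for every driven test } s.
\end{equation}

\begin{proposition}\label{main}
Put $L=\lceil\log_2m\rceil$.
\begin{enumerate}
\item For every $\beta$ and all large $n$, $P(n,\beta)\le n^{18(f+Nm+1)}$.
\item For almost every $\beta$ and all large $n$, $P^*(n,\beta)\le n^{3000(f+NL)}$.
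\end{enumerate}
\end{proposition}

Throughout, $K\ge 1$ denotes constants that depend only on the system and on $R$, and $n$ is large in terms of these data.

\subsection{Confined orbits}
In this subsection and the next two we fix:
\begin{itemize}
\item a closed cube $Z=B\times B'$ of side $\delta\le1$, where $B$ is a square in $[-R,R]\times[-1,1]$ and $B'\subset[0,1]^m$;
\item a state $s_0$;
\item a set $S\subset\{1,\dots,m\}$.
\end{itemize}
Thresholds and increments vary by at most $K\delta$ over $Z$. Call a test {\em active} if it is fixed or driven by an element of $S$. Put
$$d=f+N|S|+1,$$
so that there are at most $d-1$ active tests.

An orbit of length at most $n$ is {\em confined} if it starts in the state $s_0$, has $(y_0,\tau,\beta)\in Z$, and satisfies
$$|y_t-c_{s_t}|>n^4\delta\quad\text{whenever $s_t$ is an inactive test.}$$
Initial segments of confined orbits are confined.

Choose $(y^*,\tau^*,\beta^*)\in Z$ and write $c_s^*$ for the thresholds at these parameters. We run the system for $n$ steps with the parameters $(\tau^*,\beta^*)$, starting
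\begin{itemize}
\item once from $(s_0,y^*)$;
\item twice from $(s,c_s^*)$ for every active test $s$, with first transitions $s^-$ and $s^+$.
\end{itemize}
All other ties are resolved in favour of the minus transition. We obtain fewer than $2d$ {\em branches}. Their points, counted with repetition, are called {\em nodes}. The last node of a branch is {\em final}. Every other node has a transition and a successor. Put $r=n^2\delta$.

\begin{lemma}\label{shadow}
For each step $(s_t,y_t)\to(s_{t+1},y_{t+1})$ of a confined orbit there is a non-final node with the same state and the same transition, which is within $r$ of $y_t$ and whose successor is within $r$ of $y_{t+1}$.
\end{lemma}

\begin{proof}
Put $e_t=(2Kt+1)\delta$, so $e_n\le r$. We show by induction that $y_t$ is within $e_t$ of a node $(s_t,z)$ whose index on its branch is at most $t$. For $t=0$ take $z=y^*$.

Suppose this holds at a time $t$ at which the orbit makes a step. Then $t<n$, so the node is not final. If it uses the same transition as the orbit, its successor is within $e_t+K\delta$ of $y_{t+1}$.

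Otherwise $s=s_t$ is a test and, say, $y_t>c_s$ and $z\le c_s^*$. Then
$$-K\delta\le y_t-c_s^*\le e_t .$$
Hence $|y_t-c_s|\le e_t+2K\delta<n^4\delta$, and $s$ is active. Replace $z$ by the first node of the branch that leaves $(s,c_s^*)$ by $s^+$. This node is within $e_t+K\delta$ of $y_t$, and its successor is within $e_{t+1}$ of $y_{t+1}$. The opposite case is symmetric.
\end{proof}

We now build a directed graph. For a state $s$, take the union of the intervals $[z-r,z+r]$ over all nodes $(s,z)$. Its components are the {\em blocks} of $s$. Each has length at most $4d(n+1)r<n^4\delta/2$.

For a transition $e$, take the same union over the non-final nodes that use $e$. Its components are the {\em arrows} of $e$. An arrow lies in one block, its source. Its translate by $a_e(\tau^*)$ is connected and is a union of intervals around nodes, so it also lies in one block, its target.

By Lemma \ref{shadow}, a confined orbit determines a path in this graph. The path starts at the block containing $(s_0,y^*)$, and $y_t$ lies in its $t$-th arrow. We delete the blocks that no confined orbit visits, together with the arrows touching them. The {\em count vector} of a path records how many times it uses each arrow.

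\begin{lemma}\label{count}
Confined orbits have at most $n^{8d}$ different count vectors.
\end{lemma}

\begin{proof}
Let $b$ be a remaining block of a state $s$. If $s$ is an inactive test, then $b$ contains a point at distance more than $n^4\delta-K\delta$ from $c_s^*$, so $c_s^*\notin b$. Thus the non-final nodes of $b$ all use the same transition, unless $s$ is active and $c^*_s\in b$. In that case those using $s^-$ lie weakly to the left of those using $s^+$.

List the nodes of $b$ from left to right, putting those that use $s^-$ before those that use $s^+$. Consecutive nodes are at most $2r$ apart. Therefore a run of consecutive non-final nodes with the same transition lies in one arrow. A run can be interrupted only by a final node or by an active threshold. It follows that
$$\sum_b\max(\operatorname{outdeg}b-1,\,0)\le 3d .$$
Call an arrow {\em branching} if its source has out-degree at least two. There are at most $6d$ branching arrows.

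Cut a path just before each use of a branching arrow. The initial piece is forced up to its length, and every later piece is forced by its first arrow up to its length. Moreover every piece but the last continues exactly until it reaches a block of out-degree at least two. So the count vector is determined by the multiplicities of the branching arrows, the last branching arrow used (if any), and the length of the path. This gives at most $(n+1)^{6d}(6d+1)(n+1)\le n^{8d}$ possibilities.
\end{proof}

The position $y_t$ equals $y_0$ plus the increments used so far. By Lemma \ref{count} there is a family $\L$ of at most $n^{8d}$ affine functions of $(y_0,\tau)$, independent of $\beta\in B'$, that contains the function $y_t$ for every confined itinerary and every $t$.

\begin{lemma}\label{words}
For each $\beta\in B'$, the confined orbits of length $n$ have at most $n^{17d}$ itineraries.
\end{lemma}

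\begin{proof}
Consider the $M\le|V|n^{8d}$ affine functions $\Lambda-c_s$, where $\Lambda\in\L$ and $s$ is a test. They have at most $2M^2+1\le n^{17d}$ sign patterns on the $(y_0,\tau)$-plane. By induction on time, two confined orbits whose initial conditions have the same sign pattern use the same transitions.
\end{proof}

\subsection{Uniqueness of the orbit}
Lemma \ref{words} holds for one $\beta$ at a time, and it counts orders of transitions only after the thresholds are known. The next lemma is uniform in $\beta$. It is the main step.

\begin{lemma}\label{rigid}
Fix $(y_0,\tau)\in B$. As $\beta$ ranges over $B'$, the confined orbits of length $n$ with this initial condition give at most $n^{11d}$ different sets $\{(s_t,y_t):0\le t\le n\}$.
\end{lemma}

\begin{proof}
Once an orbit repeats a point it is periodic and visits no new point. So we may stop each orbit just before its first repetition. This keeps its set $X$ of points, and all its points are now distinct. Record
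\begin{itemize}
\item its count vector;
\item the rank of its first point among the points of $X$ in the same block;
\item the rank of its last point among the points of $X$ in the same block.
\end{itemize}
There are at most $n^{8d}(n+1)^2\le n^{11d}$ possible records. We show that the record determines $X$.

Let $X$ and $X'$ have the same record, for parameters $\beta$ and $\beta'$. The count vector determines the last block and the number of points in each block. It also determines the last position, since the increments do not depend on $\beta$. Hence the two orbits have the same first point $\alpha$ and the same last point $\omega$. Let $\pi:X\to X'$ be the bijection that preserves blocks and is increasing on each of them. Since the ranks agree,
\begin{equation}\label{ends}
\pi(\alpha)=\alpha,\qquad\pi(\omega)=\omega .
\end{equation}

Order the arrows leaving a given block as follows: first those of the minus transition from left to right, then those of the plus transition from left to right. For a plain state, order them from left to right. In either orbit, the points that use an earlier arrow lie to the left of those that use a later one. The count vectors agree, and $\pi$ restricts to a blockwise increasing bijection $X\setminus\{\omega\}\to X'\setminus\{\omega\}$. Therefore $x$ and $\pi(x)$ use the same arrow for every $x\ne\omega$.

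Let $F:X\setminus\{\omega\}\to X\setminus\{\alpha\}$ send a point to the next point of its orbit, and define $F'$ likewise. Then
$$\tilde\pi=F'\circ\pi\circ F^{-1}:\ X\setminus\{\alpha\}\longrightarrow X'\setminus\{\alpha\}$$
is a bijection that preserves blocks. Identifying points of a block with real numbers, we have
\begin{equation}\label{shift}
\tilde\pi(Fx)-Fx=\pi(x)-x .
\end{equation}
By \eqref{shift} and \eqref{ends},
$$\sum_{x\ne\alpha}(\tilde\pi(x)-x)^2=\sum_{x\ne\omega}(\pi(x)-x)^2=\sum_{x\ne\alpha}(\pi(x)-x)^2 .$$

Among the bijections between two finite sets of real numbers, the increasing one is the unique minimizer of the sum of squared displacements. Indeed, undoing an inversion strictly decreases this sum. Applying this in each block gives $\tilde\pi=\pi$ on $X\setminus\{\alpha\}$. Now \eqref{shift} says that $\pi(x)-x$ is constant along the orbit. It vanishes at $\alpha$, so $X=X'$.
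\end{proof}

\subsection{Close passages}
Put $A=1000N$ and $\delta'=\delta n^{-A}$. We say that an orbit {\em approaches the coordinate $i$ at scale $\eta$} if
$$|y_t-c_{s_t}|<n^4\eta$$
at some time when $s_t$ is driven by $i$.

Let $S'\subset S$. Let $E(Z,s_0,S,S')$ be the set of $\beta\in B'$ for which some confined orbit of length $n$ starts in the interior of $B$, satisfies \eqref{speed}, and approaches every $i\in S'$ at scale $\delta'$. We call such an orbit a {\em witness}. All sets considered here are semialgebraic, hence measurable.

\begin{lemma}\label{bad}
$\Leb E(Z,s_0,S,S')\le\delta^m\,n^{65d-(A-9)(|S'|-6)}$.
\end{lemma}

\begin{proof}
We first show that a witness can be chosen in one of few ways, each depending on at most six coordinates of $\beta$.

Take $\beta$ in the set, and a witness. Impose on $(y_0,\tau)$ the following strict linear inequalities satisfied by the witness:
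\begin{itemize}
\item those that give its itinerary, and the side of the threshold at time $n$ if $s_n$ is a test;
\item those that give confinement, on the same side of each inactive threshold;
\item those that give one close passage for each $i\in S'$;
\item those that give \eqref{speed}, with the same signs of the $v_s$;
\item those that define the interior of $B$.
\end{itemize}
They cut out a nonempty bounded open convex polygon, all of whose points give witnesses. Each side of this polygon lies on a side of $B$, on a line $v_s(\tau)=\pm n^{-3}$, or on a line
$$\Lambda(y_0,\tau)=c_s(\tau,\beta)+h,\qquad \Lambda\in\L,\quad h\in\{0,\pm n^4\delta,\pm n^4\delta'\}.$$
This is a list of at most $n^{9d}$ equations. The list does not depend on $\beta\in B'$, and each equation involves at most one coordinate of $\beta$.

The centroid of three distinct vertices of the polygon lies inside it, so it gives a witness. Each vertex is the unique solution of two equations from the list. Thus some witness starts at a point specified by six equations. There are at most $n^{54d}$ choices of these.

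Fix one choice, and let $J$ be the set of coordinates involved, so $|J|\le6$. Fix also the $\beta_j$ for $j\in J$. The initial condition $(y_0,\tau)$ is now fixed. By Lemma \ref{rigid}, the set of points of the witness is one of at most $n^{11d}$ sets $X$, whatever the remaining coordinates are.

Given $X$, for each $i\in S'\setminus J$ there must be a point $(s,y)\in X$, with $s$ driven by $i$, such that
$$|y-u_s(\tau)-\beta_iv_s(\tau)|<n^4\delta' .$$
By \eqref{speed}, this restricts $\beta_i$ to a set of measure at most
$$2(n+1)n^7\delta'\le n^9\delta'=\delta\, n^{-(A-9)}.$$
These restrictions concern different coordinates, and there are at least $|S'|-6$ of them. Fubini's theorem and summation over the $n^{54d}\cdot n^{11d}$ choices finish the proof.
\end{proof}

\subsection{Proof of the upper bounds}\mbox{}

\begin{proofof}{Proposition \ref{main}}
For (1), cover $[-R,R]\times[-1,1]\times[0,1]^m$ by unit cubes and take $S=\{1,\dots,m\}$. Every orbit is then confined for some cube and some initial state. Lemma \ref{words} gives $P(n,\beta)\le Kn^{17(f+Nm+1)}$.

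For (2), put
$$\delta_j=n^{-Aj}\quad(0\le j\le L),\qquad \sigma=20L+24+f/N .$$
For each $j$, tile the same region by cubes of side $\delta_j$. Let $E_n$ be the union of the sets $E(Z,s_0,S,S')$ over all $j<L$, all cubes $Z$ of side $\delta_j$, all states $s_0$, and all $S'\subset S$ with
$$|S|>\sigma,\qquad |S'|>|S|/2 .$$
For such sets $d\le2N|S|$ and $|S'|-6\ge|S|/4$. The exponent of $n$ in Lemma \ref{bad} is therefore at most
$$\Big(130N-\frac{A-9}4\Big)|S|\le-\frac{A\sigma}{10}\le -2AL-2A .$$
There are $K\delta_j^{-m-2}$ cubes of side $\delta_j$, and $\delta_j^{-2}\le n^{2AL}$. Hence $\Leb E_n\le Kn^{-2A}$. By the Borel--Cantelli lemma, almost every $\beta$ lies in only finitely many $E_n$.

Let $\beta\notin E_n$. An itinerary counted by $P^*(n,\beta)$ is realized on an open set of $(y_0,\tau)$ satisfying \eqref{speed}. Choose a point of this set that is interior to its square at every scale $\delta_j$, and whose orbit is never at distance exactly $n^4\delta_j$ from the current threshold.

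Put $S_0=\{1,\dots,m\}$. For $j\ge1$ let $S_j$ be the set of coordinates that this orbit approaches at scale $\delta_j$. Then $S_0\supset S_1\supset\dots\supset S_L$. Moreover the orbit is confined with respect to $S_j$ and a cube of side $\delta_j$.

We claim that $|S_j|\le\sigma$ for some $j\le L$. Otherwise, since $\beta\notin E_n$, we would have $|S_{j+1}|\le|S_j|/2$ for all $j<L$. This gives $|S_L|\le1$, a contradiction.

Now sum Lemma \ref{words} over $j$, the squares $B$ of side $\delta_j$, the initial states, and the sets $S$ with $|S|\le\sigma$. We obtain
$$P^*(n,\beta)\le K\,n^{2AL}\,n^{17(f+N\sigma+1)}\le n^{3000(f+NL)}.$$
\end{proofof}

\begin{proofof}{Theorem \ref{rational}}
We describe the billiard by finitely many threshold systems.

Triangulate the table so that the vertices of the triangulation are the vertices of $Q$ and the tips, and every mirror is an edge. The same triangulation works when the tips move slightly along their lines. Write them as
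$$z_i=z_i^0+\beta_iw_i,\qquad\beta\in[0,1]^{2k},$$
where $w_i$ is a small nonzero vector along the mirror. Countably many such boxes cover the space of tips, so it is enough to treat one.

Every word is realized by an open set of orbits. We may therefore assume that the orbit never hits a vertex or a tip, and that it is never parallel to an edge. We may also assume that its initial direction is $u=\rho(1,\tau)$, where $|\tau|<1$ and $\rho$ is one of the four rotations by multiples of $\pi/2$.

At any later time the direction is $gu$, where $g\in G$ is the product of the linear parts of the reflections made so far. If $X$ is the current point, put
$$y=\det(g)\,(gu\wedge X).$$
This quantity is bounded, and it is constant between reflections. Consider a reflection $X\mapsto\varrho X+w$. The collision point is fixed by it, so $g$ becomes $\varrho g$ and $y$ increases by
$$\det(\varrho g)\,(\varrho gu\wedge w).$$
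This increment is affine in $\tau$. It does not depend on $\beta$, because the lines carrying the mirrors are fixed.

The {\em type} of the orbit consists of $\rho$ and the signs of $gu\wedge e$, for all $g\in G$ and all oriented edges $e$. There are finitely many types. Fix one that occurs. A state consists of an element $g$, a triangle $\Delta$, and an edge through which $gu$ enters $\Delta$. Let $z$ be the opposite vertex. If $gu$ leaves $\Delta$ through only one edge, the state is plain. Otherwise it is a test: the exit edge is decided by comparing $y$ with
$$c=\det(g)\,(gu\wedge z).$$
If the exit edge is a side of $Q$ or a reflecting face, the transition re-enters $\Delta$ with the increment above. In all other cases it enters the adjacent triangle with increment zero.

At a test, the vector $-gu$ points from $z$ into the interior of $\Delta$. So each pair $(z,g)$ gives at most one test. We have obtained a threshold system with
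$$m=2k,\qquad N=|G|,\qquad f=q|G| .$$
A test driven by $i$ has $v_s(\tau)=\pm\, gu\wedge w_i$. Hence $|v_s(\tau)|\ge n^{-2}/K$ for the orbits counted by $p^*(n)$.

A straight segment crosses each triangle at most once. A word of length $n$ is therefore determined by its first letter and an itinerary of length $Kn$. Also $n^{-2}/K>(Kn)^{-3}$ for large $n$. Summing over the types,
$$p(n)\le K\sum P(Kn,\beta),\qquad p^*(n)\le K\sum P^*(Kn,\beta).$$
Both statements now follow from Proposition \ref{main}.
\end{proofof}

\begin{proofof}{Theorem \ref{typical}}
Here $|G|=4$, and every grazing direction is horizontal or vertical. By Theorem \ref{rational}(2) it suffices to show that $p(n)-p^*(n)=O(n)$ for each table.

By symmetry, consider an orbit whose direction is within $n^{-2}$ of the vertical. We may assume that it is not exactly vertical. During $n$ collisions it travels a horizontal distance $O(1/n)$. Draw the vertical lines through the vertices and the tips. For large $n$ the orbit meets these lines at most once: after crossing one or reflecting in it, the orbit moves away from that line and cannot reach another.

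Before and after this moment the orbit stays in a strip between consecutive lines. Every side or mirror meeting such a strip is horizontal and crosses it completely. The sequence of letters in the strip is therefore determined by the strip and the first letter. So the word is determined by at most two strips, at most three letters, and the time of the meeting. This leaves $O(n)$ words.
\end{proofof}

\section{The proof of the lower bound}

Fix $k\ge2$ and an integer $b$ such that $\mu=(2b)^{1/k}\ge2$. By the intermediate value theorem there is an algebraic number $\lambda\in(\frac1{b+1},\frac1b)$ with
$$1=b\lambda+\lambda^k-\lambda^{k+1}.$$
Put $a_j=\lambda^j$, and define $T_j:(0,a_j]\to(0,a_j]$ by
$$T_j(y)=\begin{cases}y-a_i,&y\in(a_i,a_{i-1}],\quad j<i\le j+k,\\ y+a_j-a_{j+k},&y\in(0,a_{j+k}].\end{cases}$$
Up to reversing the interval, $T=T_0$ is a self-similar member of Bruin's family \cite{Br}. It has $k+1$ branches. We repeat the renormalization in order to estimate the return times.

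\begin{lemma}\label{bruin}
If $n\ge2b\mu^j$, then $T$ has at least $b^j$ itineraries of length $n$, each realized on an interval of positive length.
\end{lemma}

\begin{proof}
We claim that $T_{j+1}$ is the first return map of $T_j$ to $(0,a_{j+1}]$. This is clear on $(a_{j+k},a_{j+1}]$. A point $y\le a_{j+k}$ is sent to $y-a_{j+k+1}+ba_{j+1}$. Then $a_{j+1}$ is subtracted $b$ times if $y>a_{j+k+1}$, and $b-1$ times otherwise. The results are $y-a_{j+k+1}$ and $y+a_{j+1}-a_{j+k+1}$, as claimed.

Let $h_i$ be the number of iterates of $T$ that make up the branch $y\mapsto y-a_i$. Let $H_j$ be the number for the last branch of $T_j$. Then $h_1=\dots=h_k=H_0=1$ and
$$h_{j+k+1}=H_j+bh_{j+1},\qquad H_{j+1}=H_j+(b-1)h_{j+1}.$$
Since $\mu\ge2$ and $\mu^k=2b$, induction gives $h_i\le\mu^i$ and $H_j\le2b\mu^j$.

As $a_j<(b+1)a_{j+1}$, a point of $(0,a_j]$ reaches $(0,a_{j+1}]$ after at most $b$ subtractions of $a_{j+1}$. Thus every point enters $(0,a_j]$ within $b(\mu+\dots+\mu^j)\le2b\mu^j$ iterates.

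The points with a given itinerary of length $n$ form an interval $I=(x,x']$, on which $T^t$ is a translation for all $t\le n$. For some such $t$ we have $T^tx'\le a_j$. Since $T^tI\subset(0,1]$, the length of $I$ is at most $a_j<b^{-j}$ when $j\ge 1$. These intervals cover $(0,1]$, so there are at least $b^j$ of them.
\end{proof}

\begin{proofof}{Theorem \ref{lower}}
We realize $T$ in the square; the idea of passing between such maps and spy mirrors goes back to \cite{BK}. Let $J_1,\dots,J_{k+1}$ be the intervals on which $T$ is defined, and let $\gamma_i\in(-1,1)$ be the translation on $J_i$. Put
$$\tau=2(k+1)+\frac{\gamma_{k+1}}8,\qquad x_i=\frac{2i+\gamma_i/8}{\tau}.$$
Then $0<x_1<\dots<x_k<x_{k+1}=1$. For $i\le k$ place a mirror, with its reflecting face on the left, along
$$\{x_i\}\times\Big\{\frac12+\frac y4+\frac{\gamma_i}8:\ y\in\overline{J_i}\Big\}.$$
All coordinates are algebraic, and the mirrors lie in the interior of the square.

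Start an orbit on the left side at height $\frac12+\frac y4$, in the direction $(1,\tau)$. We exclude the countably many $y\in(0,1]$ whose orbits hit a vertex or a tip. Unfold the reflections in the floor and the ceiling, so that heights are taken modulo $2$.

On its way to the right, the orbit arrives at the line $x=x_i$ at height $\frac12+\frac y4+\frac{\gamma_i}8$. It is therefore reflected there exactly when $y\in J_i$; for $i=k+1$ it is reflected by the right side. On the way back it meets mirrors only on their transparent faces. It returns to the left side moving upwards, at height
$$\frac12+\frac y4+2\tau x_i\equiv\frac12+\frac{T(y)}4\pmod 2 .$$

Each round trip involves at most $K=K(k)$ collisions, and its code reveals the index $i$. So $p(Kn)$ is at least the number of itineraries of $T$ of length $n$. By Lemma \ref{bruin} and the monotonicity of $p$, there is $c>0$ such that
$$p(n)\ge c\,n^{\log b/\log\mu}=c\,n^{k\log b/\log(2b)}\qquad\text{for all } n\ge1 .$$
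For large $b$ the exponent exceeds $k-\varepsilon$.
\end{proofof}

\begin{thebibliography}{KMS}
\bibitem[Ba]{Ba} M. Baillif, {\em A polynomial bound for the lap number}, Qual. Theory Dyn. Syst. 3 (2002), 325--329.
\bibitem[BK]{BK} M. Boshernitzan and I. Kornfeld, {\em Interval translation mappings}, Ergodic Theory Dynam. Systems 15 (1995), 821--832.
\bibitem[Br]{Br} H. Bruin, {\em Renormalization in a class of interval translation maps of $d$ branches}, Dyn. Syst. 22 (2007), 11--24.
\bibitem[BT]{BT} H. Bruin and S. Troubetzkoy, {\em The Gauss map on a class of interval translation mappings}, Israel J. Math. 137 (2003), 125--148.
\bibitem[CHT]{CHT} J. Cassaigne, P. Hubert and S. Troubetzkoy, {\em Complexity and growth for polygonal billiards}, Ann. Inst. Fourier 52 (2002), 835--847.
\bibitem[G]{G} E. Gutkin, {\em Billiard dynamics: an updated survey with the emphasis on open problems}, arXiv:1301.2547.
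\bibitem[HLP]{HLP} G. H. Hardy, J. E. Littlewood and G. P\'olya, {\em Inequalities}, Cambridge University Press, 1934, Chapter X.
\bibitem[K]{K} A. Katok, {\em The growth rate for the number of singular and periodic orbits for a polygonal billiard}, Comm. Math. Phys. 111 (1987), 151--160.
\bibitem[KMS]{KMS} S. Kerckhoff, H. Masur and J. Smillie, {\em Ergodicity of billiard flows and quadratic differentials}, Ann. of Math. 124 (1986), 293--311.
\bibitem[M]{M} H. Masur, {\em The growth rate of trajectories of a quadratic differential}, Ergodic Theory Dynam. Systems 10 (1990), 151--176.
\bibitem[Sch]{Sch} D. Scheglov, {\em Complexity growth of a typical triangular billiard is weakly exponential}, arXiv:1208.4679.
\bibitem[ST]{ST} A. Skripchenko and S. Troubetzkoy, {\em Entropy and complexity of polygonal billiards with spy mirrors}, arXiv:1501.04584.
\end{thebibliography}

\end{document}
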